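\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\mathscr{T}}
\newcommand{\reg}{\mathscr{R}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fus}{\mathrm{fus}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Diff}{\mathrm{Diff}^{+}(S^1)}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
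\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Transgression to Loop Spaces and its Inverse\\ in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that transgression identifies the differential cohomology of a connected diffeological space, in every degree $k\geq 2$, with a group of fusion classes on its free loop space. Over a smooth manifold one can pass to the thin loop space, where the fusion relation is the only condition that remains. For general diffeological spaces this last statement fails in every degree $k\geq3$. Our results extend theorems of Waldorf in degrees two and three, and refine a topological theorem of Kottke and Melrose.

\medskip\noindent\textbf{Keywords}: differential cohomology, diffeological space, fusion, loop space, thin homotopy, transgression
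\end{abstract}

\tableofcontents

\section{Introduction and Results}

We compare the differential cohomology of a space with structures on its free loop space. The space is a connected diffeological space $X$, and the coefficients are an abelian Lie group $A$, written additively. Our starting point is a theorem of Waldorf \cite[Theorem A]{Wa1}: holonomy identifies the isomorphism classes of principal $A$-bundles with connection over $X$ with the \emph{fusion maps} on the space $\cL X$ of thin homotopy classes of loops. These are the smooth maps $f:\cL X\to A$ such that
\begin{equation}\label{eq:fusion}
f(\gamma_1\overline{\gamma_2})+f(\gamma_2\overline{\gamma_3})=f(\gamma_1\overline{\gamma_3})
\end{equation}
for any three paths with the same endpoints. Bundles with connection make up degree two of the differential cohomology $\hH^k(X,A)$. Over a manifold, degree three classifies gerbes with connection, degree four classifies 2-gerbes with connection, and so on. We extend the theorem to all of these degrees.

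To do so we impose \eqref{eq:fusion} on simplices of loops instead of single loops. Let $Y$ be the free loop space $LX$ or the thin loop space $\cL X$. A \emph{fusion cocycle} is an $A$-valued singular $(k-2)$-cochain on $Y$ that satisfies \eqref{eq:fusion}, and whose coboundary is given by integrating a $(k-1)$-form, its curvature. On $LX$ we require the curvature to be basic for the action of $\Diff$. Classes of fusion cocycles form a group $\hH^{k-1}_{\fus}(Y,A)$. The classes on $LX$ that are also additive on figure-of-eight loops form a subgroup $\hH^{k-1}_{\lf}(LX,A)$. The definitions are given in Section \ref{sec:chains}. Our first result is

\begin{maintheorem}\label{th:A}
Let $X$ be a connected diffeological space, let $A$ be an abelian Lie group, and let $k\geq2$. Transgression is an isomorphism
\[
\hH^k(X,A)\cong\hH^{k-1}_{\lf}(LX,A).
\]
Without the figure-of-eight condition one has
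\[
\hH^{k-1}_{\fus}(LX,A)\cong\hH^k(X,A)\oplus H^{k-1}(X\wedge X,A).
\]
In particular, that condition is automatic if $H_i(X)=0$ for $0<i<k/2$.
\end{maintheorem}

The analytic part of the proof is a characterization of transgressed differential forms (Theorem \ref{th:forms}), which uses neither partitions of unity on $X$ nor thin homotopies. Transgression and its inverse, regression, are constructed in Section \ref{sec:trreg}, and the proof is completed in Section \ref{sec:proofA}. For $k=2$ the figure-of-eight condition is always automatic, and we can weaken the hypothesis of Waldorf's theorem:

\begin{maincorollary}\label{co:A}
A smooth map $LX\to A$ that satisfies \eqref{eq:fusion} and is invariant under $\Diff$ is invariant under all thin homotopies. Hence holonomy is an isomorphism between the group of isomorphism classes of principal $A$-bundles with connection over $X$ and the group of such maps.
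\end{maincorollary}

One would like to have the theorem of \cite{Wa1} in all degrees in its original form: on the thin loop space, with fusion as the only condition. Our second result says that this is true for manifolds and false for diffeological spaces.

\begin{maintheorem}\label{th:B}\leavevmode
\begin{enumerate}
\item[(a)] Let $M$ be a connected smooth manifold and let $A$ be a connected abelian Lie group. For every $k\geq2$, transgression induces an isomorphism
\[
\hH^k(M,A)\cong\hH^{k-1}_{\fus}(\cL M,A).
\]
\item[(b)] There is a connected diffeological space $X$ such that, for every $k\geq3$,
\[
\hH^k(X,\mathrm U(1))\neq0\quad\text{and}\quad\hH^{k-1}_{\fus}(\cL X,\mathrm U(1))=0.
\]
\end{enumerate}
\end{maintheorem}

For disconnected $A$ see Remark \ref{re:disconnected}. Part (a) rests on the following computation. We denote by $F(\cL M)$ the singular chain complex of $\cL M$ modulo the fusion relation.

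\begin{maintheorem}\label{th:C}
For a connected smooth manifold $M$ and all $n\geq0$, we have $H_n(F(\cL M))\cong H_{n+1}(M)$.
\end{maintheorem}

The difficulty is that two smooth families of loops can be thin homotopic for each value of the parameter, while no smooth family of thin homotopies is given. We deal with this by dimension theory. Theorems \ref{th:B} and \ref{th:C} are proved in Section \ref{sec:thin}.

Our last result concerns forgetting the connection, which on the loop space amounts to passing to homotopy classes of fusion cocycles. For manifolds and $k=2$ this is the subject of Theorems B and C of \cite{Wa1}. Let $\fa$ be the Lie algebra of $A$, and let $\Lambda\subseteq\fa$ be the kernel of the exponential map. In Section \ref{sec:homotopy} we prove

\begin{maintheorem}\label{th:D}
Let $X$ and $A$ be connected, and let $k\geq2$. The characteristic class identifies the group of homotopy classes in $\hH^{k-1}_{\lf}(LX,A)$ with the group of those classes in $H^k(X,\Lambda)$ whose image in $H^k(X,\fa)$ is represented by a closed form. For a connected smooth manifold $M$, it identifies the group of homotopy classes in $\hH^{k-1}_{\fus}(\cL M,A)$ with $H^k(M,\Lambda)$.
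\end{maintheorem}

The reconstruction of bundles from holonomy goes back to Barrett \cite{Bar} and earlier authors; a recent version for based loops in diffeological spaces, with arbitrary structure groups, is due to Mann \cite{Man}. For $k=3$ and over manifolds, Waldorf characterized the image of transgression by fusion products and superficial, symmetrizing connections \cite{Wa2}. His result is an equivalence of categories, whereas we treat isomorphism classes only. Transgression of differential characters of any degree is discussed in \cite{BB}. Descriptions of the differential cohomology of manifolds by higher-dimensional holonomies, rather than by the free loop space, are given in \cite{Gaj,Sca}.

The closest result in all degrees is due to Kottke and Melrose \cite{KM}. It identifies the \v Cech cohomology of a manifold, with discrete coefficients, with a loop-fusion cohomology of the continuous loop space, and does not involve connections. We take from that paper the figure-of-eight condition and the idea of exploiting it over $X^2$ and $X^3$. The flat part of Theorem \ref{th:A} is the singular counterpart of their theorem. Obtaining differential forms by differentiating along short paths is a technique of Schreiber and Waldorf \cite{SW}. That reparameterization invariance suffices to produce a connection over a manifold was shown, in the language of field theories, by Berwick-Evans and Pavlov \cite{BP}. Theorem \ref{th:C} is an analog, for smooth thin loops, of Kan's theorem on abelianized simplicial loop groups \cite{Kan} and of Almgren's theorem on spaces of cycles \cite{Alm}; its proof uses neither.

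\section{Chains on Path Spaces and Loop Spaces}\label{sec:chains}

In this section we define the groups that appear in Theorems \ref{th:A} and \ref{th:B}. For diffeological spaces and their differential forms we refer to \cite{IZ} and \cite[Appendix A]{Wa1}. Manifolds are finite-dimensional, Hausdorff and second countable. Throughout we put $n:=k-2\geq0$.

\subsection{Paths, Loops and Simplices}

A \emph{path} in $X$ is a smooth map $\gamma:\R\to X$ that is constant on $(-\infty,\epsilon]$ and on $[1-\epsilon,\infty)$ for some $\epsilon>0$. The plots of the path space $PX$ are the smooth families of paths for which $\epsilon$ can be chosen locally uniformly. Connectedness of $X$ means that $X$ is non-empty and that $\ev=(\ev_0,\ev_1):PX\to X^2$ is onto. We write $\overline\gamma$ for the reversed path, and $\gamma\gamma'$ for the path that runs first through $\gamma$ and then through $\gamma'$, each at double speed. We fix a nondecreasing path $\varphi$ in $\R$ from $0$ to $1$, and use it to parameterize straight segments.

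Let $S^1=\R/\Z$, let $LX$ be the space of smooth maps $S^1\to X$, and regard closed paths as loops. Let $PX^{[m]}$ be the $m$-fold fibre product of $PX$ over $X^2$, and put
\[
l:PX^{[2]}\to LX,\qquad l(\gamma_1,\gamma_2):=\gamma_1\overline{\gamma_2}.
\]
A homotopy of loops is \emph{thin} if its adjoint map has rank one in the sense of \cite[Section 2.1]{Wa1}. For a manifold this means that the differential has rank at most one everywhere. The quotient of $LX$ by thin homotopy, with the quotient diffeology, is $\cL X$, and $q:LX\to\cL X$ is the projection.

A \emph{monotone reparameterization} of a plot $u\mapsto\tau_u$ of $LX$ is a plot $u\mapsto\tau_u\circ\psi_u$, where $\psi_u:S^1\to S^1$ is a smooth family of maps of degree one with nondecreasing lifts to $\R$. It does not change thin homotopy classes. The next lemma will be applied to differential forms and to chains.

\begin{lemma}\label{lem:words}
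Fix a domain $U$, and let $\theta$ assign an element of an abelian group to each plot $U\to LX$. Suppose that $\theta$ is invariant under monotone reparameterizations and satisfies \eqref{eq:fusion} for all plots $U\to PX^{[3]}$. Then the following holds for closed words whose letters are plots $U\to PX$.
\begin{enumerate}
\item[(a)] $\theta$ is unchanged by rebracketing, by cyclic permutation, by inserting constant paths, and by replacing a letter $\gamma$ by $\gamma\circ\psi$, for $\psi$ a plot of nondecreasing paths in $\R$ from $0$ to $1$.
\item[(b)] $\theta(ww')=\theta(w)+\theta(w')$ if $w$ and $w'$ start at the same point.
\item[(c)] $\theta$ is unchanged by deleting adjacent letters $\gamma\overline\gamma$, and $\theta(\overline w)=-\theta(w)$.
\end{enumerate}
The same holds for germs of plots.
\end{lemma}

\begin{proof}
For (a), precompose every letter of the modified word with $\varphi$. The result is a monotone reparameterization of both the modified and the original loop. For (b), apply \eqref{eq:fusion} to $w$, the constant path, and $\overline{w'}$. Applying \eqref{eq:fusion} to three equal paths gives $\theta(\gamma\overline\gamma)=0$, and now (c) follows from (a) and (b).
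\end{proof}

An \emph{$m$-simplex} in a diffeological space $Y$ is a germ along the standard simplex $\Delta^m$ of plots defined on open neighborhoods of $\Delta^m$ in its affine span. Germs pull back along affine maps between standard simplices. So we obtain a singular chain complex $C(Y)$ with the usual subdivision and prism operators. All homology and cohomology groups of spaces refer to this complex; for manifolds they are the usual ones. We write $\delta h:=h\circ\partial$. An $\fa$-valued form $\omega$ defines an $A$-valued cochain $\exp\int\omega$. If $\omega$ has positive degree and this cochain vanishes, then $\omega=0$, as one sees by shrinking simplices.

An $m$-simplex $\sigma$ in the space of smooth maps $\R\to X$ sweeps out a prism $[0,1]\times\Delta^m\to X$. Its standard triangulation is a chain $\Pi\sigma\in C_{m+1}(X)$, and
\begin{equation}\label{eq:prism}
\partial\Pi+\Pi\partial=\ev_1-\ev_0,\qquad\int_{\Pi\sigma}\omega=\int_\sigma I\omega .
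\end{equation}
Here $I\omega$ is the form whose value on a plot with adjoint $c:U\times\R\to X$ is $\int_0^1(\iota_{\partial_t}c^*\omega)|_{U\times\{t\}}\,dt$. The same formula defines a form $T\omega$ on $LX$. We have $dT=-Td$.

\subsection{Fusion Cocycles}

We use the cochain version of the differential characters of Cheeger and Simons \cite{CS}.

\begin{definition}
The group $\hH^k(X,A)$ consists of the pairs $(h,\omega)\in C^{k-1}(X,A)\times\Omega^k(X,\fa)$ with $\delta h=\exp\int\omega$, modulo the pairs $(\delta a,0)$.
\end{definition}

The curvature $\omega$ is closed. The flat classes, those with $\omega=0$, form the subgroup $H^{k-1}(X,A)$.

Let $Y$ be $LX$ or $\cL X$. The \emph{fusion complex} $F(Y)$ is the quotient of $C(Y)$ by the subcomplex spanned by (the images of) the chains
\begin{equation}\label{eq:rel}
l(\sigma_1,\sigma_2)+l(\sigma_2,\sigma_3)-l(\sigma_1,\sigma_3),
\end{equation}
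for all simplices $(\sigma_1,\sigma_2,\sigma_3)$ in $PX^{[3]}$. A form $\beta$ on $LX$ is \emph{basic} if it takes the same value on the plots $u\mapsto\tau_u$ and $u\mapsto\tau_u\circ\psi_u$, for every smooth family $\psi_u\in\Diff$. Every form pulled back from $\cL X$ is basic.

\begin{definition}
A \emph{fusion cocycle} on $Y$ is a pair $(g,\beta)\in\Hom(F_n(Y),A)\times\Omega^{n+1}(Y,\fa)$ such that $g(\partial\sigma)=\exp\int_\sigma\beta$ for all $(n+1)$-simplices $\sigma$. If $Y=LX$ we require $\beta$ to be basic. The group $\hH^{n+1}_{\fus}(Y,A)$ consists of the fusion cocycles modulo the pairs $(\delta f,0)$ with $f\in\Hom(F_{n-1}(Y),A)$.
\end{definition}

The curvature $\beta$ is closed and satisfies \eqref{eq:fusion} as an identity of forms on $PX^{[3]}$. The flat classes form the subgroup $H^n(F(Y),A)$.

Let $P_2X$ be the space of composable pairs of paths, mapping to $X^3$ by the three endpoints. The space of figure-of-eight loops is $L_8X:=P_2X\times_{X^3}P_2X$. Let $F(L_8X)$ be the quotient of $C(L_8X)$ by the relations $(\sigma_1,\sigma_2)+(\sigma_2,\sigma_3)=(\sigma_1,\sigma_3)$. There is a chain map
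\[
e:F(L_8X)\to F(LX),\quad
((\gamma_1,\gamma_1'),(\gamma_2,\gamma_2'))\mapsto l(\gamma_1\gamma_1',\gamma_2\gamma_2')-l(\gamma_1,\gamma_2)-l(\gamma_1',\gamma_2').
\]

\begin{definition}
A fusion cocycle $(g,\beta)$ on $LX$ satisfies the \emph{figure-of-eight condition} if $g\circ e$ is a coboundary in $\Hom(F(L_8X),A)$. The classes of these cocycles form the subgroup $\hH^{n+1}_{\lf}(LX,A)$.
\end{definition}

\subsection{The Path Fibration}

Fix $x\in X$, and let $P_xX$ be the space of paths that start at $x$. The endpoint maps $PX\to X^2$, $P_2X\to X^3$ and $\ev_1:P_xX\to X$ are surjective on simplices. Indeed, the points of a simplex are joined to one of its vertices by straight segments, and $X$ is connected. We obtain short exact sequences of free complexes
\begin{gather*}
0\to K\to C(PX)\to C(X^2)\to0,\qquad 0\to K_8\to C(P_2X)\to C(X^3)\to0,\\
0\to K_x\to C(P_xX)\to C(X)\to0 .
\end{gather*}
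We denote the connecting homomorphisms in cohomology by $D$, $D_8$ and $D_x$. Let $\Delta:X\to X^2$ be the diagonal, and let $i(y):=(x,y)$.

\begin{lemma}\label{lem:K}\leavevmode
\begin{enumerate}
\item[(a)] The assignment $\sigma_1-\sigma_2\mapsto l(\sigma_1,\sigma_2)$ defines a chain homotopy equivalence $\lambda:K\to F(LX)$. Moreover, $K_8\cong F(L_8X)$.
\item[(b)] $D:H^n(K,A)\to H^{n+1}(X^2,A)$ is injective with image $\ker\Delta^*$. Every cocycle on $P_2X$ restricts to a coboundary on $K_8$.
\item[(c)] $D_x:H^n(K_x,A)\to H^{n+1}(X,A)$ is an isomorphism, and $D_x(c|_{K_x})=i^*Dc$. The operator $\Pi$ induces an isomorphism $H_n(K_x)\cong H_{n+1}(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a surjection of sets $Y\to Z$, the kernel of $\Z[Y]\to\Z[Z]$ is generated by the differences $(y_1,y_2):=y_1-y_2$ of points in the same fibre. The relations $(y_1,y_2)+(y_2,y_3)=(y_1,y_3)$ are a complete set of relations; this is seen by choosing a section. Thus $K_8\cong F(L_8X)$. Since $l$ is injective, it also follows that $\lambda$ is well defined and injective, with the free cokernel $C(LX)/l_*C(PX^{[2]})$.

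For a loop $\tau$ put $\tau^\pm(t):=\tau(\pm t/2)$. The map $\tau\mapsto(\tau^+\circ\varphi,\tau^-\circ\varphi)$ is a smooth homotopy inverse of $l$, with homotopies obtained by interpolating linearly between $\varphi$ and the identity. So the cokernel of $\lambda$ is acyclic, and $\lambda$ is a quasi-isomorphism of free complexes. This proves (a).

Shrinking paths shows that $P_xX$ is contractible, and that $PX$ and $P_2X$ are homotopy equivalent to $X$. Under these equivalences the maps to $X^2$ and $X^3$ are the diagonals, which are surjective in cohomology. The long exact sequences and their naturality give (b) and the first part of (c). Finally, if $z=\partial y$ with $z\in K_x$ and $y\in C_{n+1}(P_xX)$, then $\Pi z$ is homologous to $\ev_1y$ by \eqref{eq:prism}. Thus $\Pi$ inverts the connecting isomorphism in homology.
\end{proof}

\section{Fusion Forms}

A \emph{fusion form} is a basic form on $LX$ that satisfies \eqref{eq:fusion} on $PX^{[3]}$. The forms $T\omega$ are fusion forms, since integration along the fibre is additive and invariant under orientation-preserving diffeomorphisms of the fibres. In this section we prove the converse.

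\begin{theorem}\label{th:forms}
For every diffeological space $X$ and every $p\geq1$, the map $T$ is a bijection from $\Omega^{p+1}(X,\fa)$ onto the space of $\fa$-valued fusion $p$-forms on $LX$.
\end{theorem}

It suffices to consider real-valued forms. We write $\beta(\tau)$ for the value of a form $\beta$ on a plot $\tau$. A basic form is invariant under monotone reparameterizations. Indeed, for a family $\psi_u$ of nondecreasing lifts, the maps $(1-s)\psi_u+s\cdot\id$ induce diffeomorphisms of $S^1$ for $0<s\leq1$, and we can let $s\to0$. Hence Lemma \ref{lem:words} applies to fusion forms.

\begin{lemma}\label{lem:local}
Theorem \ref{th:forms} holds for $V=\R^m$.
\end{lemma}

\begin{proof}
At a loop $\tau$ we have $T\omega(\xi_1,\dots,\xi_p)=\int_0^1\omega(\dot\tau,\xi_1,\dots,\xi_p)\,dt$. Multiplying $\xi_1$ by bump functions shows that $T$ is injective. Now let $\beta$ be a fusion $p$-form.

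\emph{1.) A form on the path space.} Let $s_y$ be the straight path from $0$ to $y$, and define a $p$-form on $PV$ by
\[
B(\gamma):=\beta\big(s_{\gamma(0)}\,\gamma\,\overline{s_{\gamma(1)}}\big).
\]
By Lemma \ref{lem:words}, $B$ is additive under composition of paths, it is invariant under precomposition with nondecreasing paths from $0$ to $1$, and
\begin{equation}\label{eq:betaB}
\beta(l(\gamma_1,\gamma_2))=B(\gamma_1)-B(\gamma_2).
\end{equation}

Let $c:U\times\R\to V$ be smooth, and let $\psi$ be a plot $U\to P\R$ of nondecreasing paths. We claim that $B(c\circ\psi)$ depends on $\psi$ only through the functions $a:=\psi(0)$ and $b:=\psi(1)$. Working locally in $U$, we may assume $-N<a\leq b<N$. Choose a nondecreasing path $\chi$ from $-N$ to $N$ with $\chi'>0$ wherever $|\chi|<N$. Let $\psi_-$ and $\psi_+$ be the straight paths from $0$ to $\chi^{-1}(a)$ and from $\chi^{-1}(b)$ to $1$. The composite of $\psi_-$, $\chi^{-1}\circ\psi$ and $\psi_+$ is a nondecreasing path from $0$ to $1$. Therefore
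\[
B(c\circ\chi)=B(c\circ\chi\circ\psi_-)+B(c\circ\psi)+B(c\circ\chi\circ\psi_+),
\]
which proves the claim.

\emph{2.) An integral formula.} For $a,b\in\R$ let $G(a,b)\in\Omega^p(U)$ be the value of $B$ on the family of paths $r\mapsto c(u,a+(b-a)\varphi(r))$. It depends smoothly on $(a,b)$. By the claim, $G(a,b)+G(b,b')=G(a,b')$ for $a\leq b\leq b'$. Hence
\[
G(0,1)=\int_0^1\frac{\partial}{\partial\epsilon}\Big|_{\epsilon=0}G(t,t+\epsilon)\,dt .
\]
By Taylor's formula, with a smooth remainder $\rho$,
\[
c(u,t+\epsilon\varphi(r))=c(u,t)+\epsilon\varphi(r)\dot c(u,t)+\epsilon^2\rho(u,t,\epsilon,\varphi(r)).
\]
If we replace the factor $\epsilon^2$ by an independent parameter, we still have a plot of $PV$. So omitting the last term changes $G(t,t+\epsilon)$ only by $O(\epsilon^2)$. What remains is the pullback along $u\mapsto(c(u,t),\epsilon\dot c(u,t))$ of a single form $B_0\in\Omega^p(V\times V)$, namely the value of $B$ on the plot that sends $(y,v)$ to the straight path from $y$ to $y+v$.

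The derivative at $\epsilon=0$ of the pullback of $B_0$ along $(y,v)\mapsto(y,\epsilon v)$ has the form $\sum v^i\mu_i+\sum dv^i\wedge\nu_i$, with $\mu_i\in\Omega^p(V)$ and $\nu_i\in\Omega^{p-1}(V)$. Put $\mu(v;\dots):=\sum v^i\mu_i(\dots)$ and $\nu(v;\dots):=\sum v^i\nu_i(\dots)$. Evaluating on $p$ tangent vectors of $U$, with $\xi_1,\dots,\xi_p$ the corresponding derivatives of $c$, we find that $G(0,1)$ takes the value
\begin{equation}\label{eq:G}
\int_0^1\Big(\mu(\dot c;\xi_1,\dots,\xi_p)+\sum_{j=1}^p(-1)^{j-1}\nu(\dot\xi_j;\xi_1,\dots,\widehat{\xi_j},\dots,\xi_p)\Big)dt .
\end{equation}

\emph{3.) Antisymmetry.} Take any curve $c$ in $V$, vector fields $\xi_2,\dots,\xi_p$ along it, and a function $f$ with compact support in $(0,1)$. For small $u\in\R^p$ consider the family
\[
(u,t)\mapsto\Big(c+\sum_{j\geq2}u_j\xi_j\Big)\big(t+u_1f(t)\big).
\]
By the claim in step 1, its form $G(0,1)$ equals that of a family that does not depend on $u_1$. Hence \eqref{eq:G} vanishes for $\xi_1=f\dot c$. We integrate the term $j=1$ by parts. Since $f$ is arbitrary, we get
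\begin{multline}\label{eq:pointwise}
\mu(\dot c;\dot c,\xi_2,\dots,\xi_p)-(\partial_{\dot c}\nu)(\dot c;\xi_2,\dots,\xi_p)\\
=\sum_{j=2}^p\Big(\nu(\dot c;\xi_2,\dots,\dot\xi_j,\dots,\xi_p)-(-1)^{j-1}\nu(\dot\xi_j;\dot c,\xi_2,\dots,\widehat{\xi_j},\dots,\xi_p)\Big).
\end{multline}
If $p\geq2$, choose at one time $\dot c=v$, $\xi_2=0$ and $\dot\xi_2=w$. This gives $\nu(v;w,\dots)+\nu(w;v,\dots)=0$. So $\nu$ is alternating in all $p$ arguments, which is trivially true for $p=1$ as well.

Now the right hand side of \eqref{eq:pointwise} vanishes. Hence
\[
\omega(v,w_1,\dots,w_p):=\mu(v;w_1,\dots,w_p)-(\partial_v\nu)(w_1,\dots,w_p)
\]
is alternating, too. The integrand of \eqref{eq:G} is $\omega(\dot c,\xi_1,\dots,\xi_p)+\frac{d}{dt}\nu(\xi_1,\dots,\xi_p)$. For $c$ a plot of $PV$ we have $B(c)=G(0,1)$, and so
\[
B=I\omega+\ev_1^*\nu-\ev_0^*\nu .
\]
By \eqref{eq:betaB}, $l^*\beta=l^*T\omega$. Every plot $\tau$ of $LV$ has the monotone reparameterization $l(\tau^+\circ\varphi,\tau^-\circ\varphi)$. Thus $\beta=T\omega$.
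\end{proof}

\begin{proof}[Proof of Theorem \ref{th:forms}]
Let $\beta$ be a fusion $p$-form on $LX$. For each plot $c:U\to X$ with $U$ diffeomorphic to a Euclidean space, Lemma \ref{lem:local} provides a unique $\omega_c\in\Omega^{p+1}(U)$ with $(Lc)^*\beta=T\omega_c$. By uniqueness the forms $\omega_c$ are compatible with pullback. Every plot is locally of this kind, so they define a form $\omega$ on $X$. Uniqueness also shows that $T$ is injective.

The fusion form $\beta':=\beta-T\omega$ pulls back to zero along all these maps $Lc$. To show $\beta'=0$ it suffices to consider a plot $\tau:\R^m\to LX$. Its adjoint is a plot $c:\R^m\times\R\to X$. Consider the family of rectangles with corners $(0,0)$, $(u,0)$, $(u,1)$, $(0,1)$. Its image under $c$ is the word $\kappa_u\,(\tau_u\circ\varphi)\,\overline{\kappa_u}\;\overline{\tau_0\circ\varphi}$, where $\kappa_u(t):=\tau_{\varphi(t)u}(0)$. By Lemma \ref{lem:words},
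\[
0=\beta'(u\mapsto\tau_u)-\beta'(u\mapsto\tau_0).
\]
The last term is zero, because the plot is constant and $p\geq1$.
\end{proof}

\section{Transgression and Regression}\label{sec:trreg}

\subsection{Transgression}

Define $S:C_m(LX)\to C_{m+1}(X)$ by $S\sigma:=\Pi\sigma^+-\Pi\sigma^-$, where $\tau^\pm(t)=\tau(\pm t/2)$ as before. By \eqref{eq:prism} we have $\partial S=-S\partial$ and $\int_{S\sigma}\omega=\int_\sigma T\omega$. Moreover, $S(l(\sigma_1,\sigma_2))=\Pi\sigma_1-\Pi\sigma_2$. So $S$ is defined on $F(LX)$, and $S\circ\lambda=\Pi$ on $K$. We obtain a homomorphism
\[
\tr:\hH^{n+2}(X,A)\to\hH^{n+1}_{\fus}(LX,A),\qquad(h,\omega)\mapsto(h\circ S,-T\omega),
\]
called \emph{transgression}. It is natural in $X$ and in $A$.

\begin{lemma}\label{lem:eight}
Transgressed classes satisfy the figure-of-eight condition.
\end{lemma}

\begin{proof}
Let $e':C(P_2X)\to C(PX)$ send $(\gamma,\gamma')$ to $\gamma\gamma'-\gamma-\gamma'$. Then $h\circ S\circ e$ is the restriction to $K_8$ of the cochain $h\Pi e'$ on $P_2X$. By \eqref{eq:prism},
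\[
\delta(h\Pi e')=h(\ev_1-\ev_0)e'-\Big(\exp\int I\omega\Big)\circ e'.
\]
The first term vanishes because the endpoints cancel. The second vanishes because $I\omega$ is additive under composition of paths. Now Lemma \ref{lem:K} (b) applies.
\end{proof}

\subsection{Regression}

Let $(g,\beta)$ be a fusion cocycle on $LX$. By Theorem \ref{th:forms}, $\beta=-T\omega$ for a unique form $\omega\in\Omega^{n+2}(X,\fa)$. It is closed, since $Td\omega=d\beta=0$. Put $w:=\exp\int\omega$.

In each degree, $K_x$ is a direct summand of $C(P_xX)$. So we can extend $g\circ\lambda|_{K_x}$ to a cochain $\tilde g\in C^n(P_xX,A)$. For an $(n+1)$-chain $z$ in $K_x$ we have $\delta\tilde g(z)=\exp\int_{\lambda z}\beta=-w(\Pi z)$. Hence there is a unique $h\in C^{n+1}(X,A)$ with
\begin{equation}\label{eq:reg}
h\circ\ev_1=\delta\tilde g+w\circ\Pi .
\end{equation}
The cochain $w$ is a cocycle and vanishes on constant simplices. Therefore $\delta h\circ\ev_1=w\Pi\partial=w\circ\ev_1$, and so $\delta h=w$.

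Another extension $\tilde g$ differs by a cochain $a\circ\ev_1$, which changes $h$ by $\delta a$. If $g$ is changed by a coboundary, then $\tilde g$ can be changed by a coboundary, and $h$ stays the same. We obtain a homomorphism
\[
\reg_x:\hH^{n+1}_{\fus}(LX,A)\to\hH^{n+2}(X,A),\qquad(g,\beta)\mapsto(h,\omega),
\]
called \emph{regression}. On a flat class $c$, equation \eqref{eq:reg} is the definition of the connecting homomorphism, so that
\begin{equation}\label{eq:flatreg}
\reg_x(c)=D_x(\lambda^*c|_{K_x})=i^*D\lambda^*c .
\end{equation}

\section{Proof of Theorem \ref{th:A}}\label{sec:proofA}

We first show $\reg_x\circ\tr=\id$. For $g=h\circ S$ we can take $\tilde g=h\circ\Pi$. The right hand side of \eqref{eq:reg} is then
\[
h(\Pi\partial+\partial\Pi)=h\circ\ev_1-h\circ\ev_0 .
\]
Thus regression returns $h$ minus the pullback of $h$ along the constant map at $x$. The latter comes from a cocycle of positive degree on a point, and is a coboundary.

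Next we compute the kernel of $\reg_x$. It consists of flat classes, since $\beta=-T\omega$. By Lemma \ref{lem:K} and \eqref{eq:flatreg}, $D\lambda^*$ identifies it with
\[
\{H\in H^{n+1}(X^2,A)\;:\;\Delta^*H=0,\ i^*H=0\}.
\]
Let $i'(y):=(y,x)$. By $H^{n+1}(X\wedge X,A)$ we mean the common kernel of $i^*$ and $i'^*$ in $H^{n+1}(X^2,A)$. The map $H\mapsto H-\pr_1^*i'^*H$ identifies the kernel of $\reg_x$ with this group; its inverse is $H\mapsto H-\pr_1^*\Delta^*H$. This proves the direct sum decomposition.

By the Eilenberg--Zilber theorem, $H^{k-1}(X\wedge X,A)$ is the cohomology of the tensor square of the reduced chain complex of $X$. If $H_i(X)=0$ for $0<i<k/2$, this square is homotopy equivalent to a free complex concentrated in degrees $\geq k$, so the group vanishes.

In view of Lemma \ref{lem:eight}, it remains to show that a class $c\in\ker\reg_x$ that satisfies the figure-of-eight condition is zero. Put $H:=D\lambda^*c$. By naturality of the connecting homomorphisms,
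\[
\pr_{13}^*H-\pr_{12}^*H-\pr_{23}^*H=D_8(e^*c)=0
\]
over $X^3$. Pulling back along $(y,z)\mapsto(x,y,z)$ gives $H=\pr_2^*i^*H-\pr_1^*i^*H=0$. Hence $c=0$. \qed

\begin{proof}[Proof of Corollary \ref{co:A}]
For $n=0$, a fusion cocycle is a map $g:LX\to A$ that satisfies \eqref{eq:fusion}, together with a basic 1-form $\beta$ such that $g(\sigma(1))-g(\sigma(0))=\exp\int_\sigma\beta$. Applied to straight segments in the domain of a plot, this equation says that $g$ is smooth with logarithmic derivative $\beta$. Since $\Diff$ is smoothly path-connected, $\beta$ is basic if and only if $g$ is invariant.

By Theorem \ref{th:A} such a map is a transgression, so $\beta=-T\omega$. The pullback of the 2-form $\omega$ along a map of rank one vanishes \cite[Section A.3]{Wa1}. Hence $g$ is constant along thin homotopies, and descends to a fusion map on $\cL X$. Conversely, every fusion map on $\cL X$ pulls back to a $\Diff$-invariant map. The statement about bundles now follows from \cite[Theorem A]{Wa1}.
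\end{proof}

\begin{remark}
Neither condition on $LX$ can be dropped. For $X=S^1$ and $k=3$, the complement $H^2(X\wedge X,A)$ of the transgressed classes is $A$. For $X=A=\R$ and $k=2$, the map $\tau\mapsto\int_0^1\dot\tau^3\,dt$ is smooth, non-zero, additive under fusion and for figure-of-eight loops up to the rescaling of the parameter, and even invariant under rotations. But all holonomies over $\R$ are trivial. So invariance under rotations does not suffice in Corollary \ref{co:A}.
\end{remark}

\section{The Thin Loop Space}\label{sec:thin}

In this section $M$ is a connected smooth manifold, and $\cH^m$ denotes Hausdorff measure with respect to some Riemannian metric. We study the chain map
\[
j:=q_*\circ\lambda:K_x(M)\to F(\cL M),
\]
which is natural in the pointed manifold $(M,x)$, and show that it is a quasi-isomorphism.

\subsection{Locality of Thin Homotopy}

We use three classical results.
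\begin{enumerate}
\item[(i)] The image of a smooth map of rank at most one, defined on a surface, is $\cH^2$-null \cite[3.4.3]{Fed}.
\item[(ii)] A separable metric space that is $\cH^2$-null has covering dimension at most one \cite[Chapter VII]{HW}.
\item[(iii)] Let $Z_0$ be closed in a separable metric space $Z$, with $\dim(Z\setminus Z_0)\leq1$. Then every continuous map from $Z_0$ to a path-connected, locally path-connected separable metric space extends to $Z$ \cite[\S53]{Kur}.
\end{enumerate}

\begin{lemma}\label{lem:ext}
Let $C,C_0\subseteq M$ be compact with $\cH^2(C)=0$, and let $f$ be a smooth map from a neighborhood of $C_0$ to a connected manifold $W$. Then there is a smooth map from a neighborhood of $C\cup C_0$ to $W$ that agrees with $f$ near $C_0$.
\end{lemma}

\begin{proof}
Let $C_1$ be a compact neighborhood of $C_0$ in the domain of $f$. By (ii) and (iii), $f|_{C_1}$ extends continuously to $C_1\cup C$. It extends further to an open neighborhood, because $W$ is an absolute neighborhood retract. Now apply Whitney's approximation theorem, relative to a closed neighborhood of $C_0$ in the interior of $C_1$.
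\end{proof}

The following consequence is related to Tlas's study of thin loops \cite{Tla}.

\begin{lemma}\label{lem:inj}
If $N\subseteq M$ is open and connected, then $\cL N\to\cL M$ is injective.
\end{lemma}

\begin{proof}
Let $C$ be the image of a thin homotopy in $M$ between two loops in $N$. By (i) and Lemma \ref{lem:ext}, there is a smooth map from a neighborhood of $C$ to $N$ that is the identity near the two loops. Composing with it gives a thin homotopy in $N$.
\end{proof}

For $u\in\R^m$, let $\cF_u(M)$ be the free abelian group on the germs at $u$ of plots of $\cL M$, modulo the relations \eqref{eq:rel} for germs of plots of $PM^{[3]}$. It is functorial in $M$. Its elements are represented by linear combinations of germs of plots of $LM$, and Lemma \ref{lem:words} applies to them. The \emph{trace} of such a combination is the union of the images of its loops at the parameter $u$.

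\begin{lemma}\label{lem:support}
Suppose that a linear combination $z$ of germs of plots of $LM$ vanishes in $\cF_u(M)$. Then its trace lies in a compact connected $\cH^2$-null set $C$ such that $z$ vanishes in $\cF_u(N)$ for every connected open neighborhood $N$ of $C$.
\end{lemma}

\begin{proof}
In the free abelian group on germs of plots of $\cL M$, $z$ is a combination of finitely many relations \eqref{eq:rel}. Let $C$ consist of the trace of $z$, the images at $u$ of the paths in these relations, and finitely many smooth arcs that make the union connected. All germs involved take values in $N$. By Lemma \ref{lem:inj}, two of them that agree in $\cL M$ agree in $\cL N$. So the same identity holds over $N$.
\end{proof}

\begin{proposition}\label{prop:stalk}
Let $M=U\cup V$, where $U$, $V$ and $W:=U\cap V$ are open, connected and non-empty. Then the Mayer--Vietoris sequence
\[
0\to\cF_u(W)\to\cF_u(U)\oplus\cF_u(V)\to\cF_u(M)\to0
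\]
is exact.
\end{proposition}

\begin{proof}
We first show that $\cF_u(W')\to\cF_u(M)$ is injective for every connected open $W'\subseteq M$. Let $z$ be a combination of germs in $W'$ that vanishes in $\cF_u(M)$, and take $C$ from Lemma \ref{lem:support}. By Lemma \ref{lem:ext} there is a smooth map $r:N\to W'$, on a connected open neighborhood of $C$, that is the identity near the trace of $z$. Then $z=r_*z=0$ in $\cF_u(W')$. This gives exactness on the left.

For exactness in the middle, let $z_U$ and $z_V$ be combinations of germs in $U$ and in $V$ that agree in $\cF_u(M)$. Denote their traces by $C_U$ and $C_V$, and take $C\supseteq C_U\cup C_V$ from Lemma \ref{lem:support}. By Lemma \ref{lem:ext}, there is a smooth map $r_1$ from a neighborhood of $C_V$ to $W$ that is the identity on an open set $O\supseteq C_U\cap C_V$. The compact sets $C_U\setminus O$ and $C_V\setminus O$ are disjoint. So $r_1$ near $C_V$ and the identity near $C_U$ glue to a smooth map from a neighborhood of $C_U\cup C_V$ to $U$.

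Applying Lemma \ref{lem:ext} once more, we obtain a smooth map $r:N\to U$ on a connected open neighborhood of $C$. It is the identity near $C_U$ and satisfies $r(C_V)\subseteq W$. In $\cF_u(U)$ we have $z_U=r_*z_U=r_*z_V$, and $r_*z_V$ comes from an element $y\in\cF_u(W)$. The images of $y$ and $z_V$ in $\cF_u(M)$ agree, so $y$ maps to $z_V$ by the injectivity proved above.

For exactness on the right, let $\tau$ be a germ of a plot of $LM$, and suppose that $\tau_u$ lies neither in $U$ nor in $V$. Divide $S^1$ into arcs that $\tau_u$ maps alternately into $U$ and into $V$. The division points $t_1,\dots,t_a$ are mapped to $W$, and all this persists for parameters near $u$. Let $\gamma_i$ be the restriction of $\tau$ to $[t_{i-1},t_i]$, parameterized by $\varphi$, with indices taken modulo $a$. Choose germs $\kappa_i$ of plots of $PW$ that lead from a fixed point to $\tau(t_i)$. By Lemma \ref{lem:words},
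\[
\tau=\sum_i\kappa_{i-1}\gamma_i\overline{\kappa_i}\quad\text{in }\cF_u(M),
\]
and each summand lies in $U$ or in $V$.
\end{proof}

\subsection{Proof of Theorem \ref{th:C}}

Call $M$ \emph{good} if $j$ is a quasi-isomorphism. This does not depend on $x$, since the diffeomorphisms of $M$ act transitively. By Lemma \ref{lem:K} (c), Theorem \ref{th:C} follows once we show that every connected manifold is good.

\emph{1.) Homotopy invariance.} A smooth homotopy $\R\times M\to M'$ induces smooth maps $\R\times\cL M\to\cL M'$ and $\R\times PM^{[3]}\to PM'^{[3]}$ that are compatible with $l$. The prism operator therefore preserves the relations \eqref{eq:rel}, and homotopic maps induce chain homotopic maps on $F(\cL M)$. Together with Lemma \ref{lem:K} (c) and Whitney approximation, this shows that goodness depends only on the homotopy type of $M$.

\emph{2.) Gluing.} We claim that, in the situation of Proposition \ref{prop:stalk}, $M$ is good if $U$, $V$ and $W$ are good.

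Barycentric subdivision $\sd$ and its chain homotopy to the identity are signed sums of precompositions with affine maps. So they act on $F(\cL M)$, naturally in $M$. Let $F^\infty(M)$ be the direct limit of $F(\cL M)$ under iteration of $\sd$. The map $F(\cL M)\to F^\infty(M)$ is a quasi-isomorphism. We show that
\begin{equation}\label{eq:MV}
0\to F^\infty(W)\to F^\infty(U)\oplus F^\infty(V)\to F^\infty(M)\to0
\end{equation}
is exact.

Consider an element of degree $m$ in one of the three terms, lying in the kernel of the next map. After subdividing, it is represented by a chain $z$ (or a pair of chains) whose image vanishes before passing to the limit. By Proposition \ref{prop:stalk}, the germ of $z$ at each $u\in\Delta^m$ has a preimage $y_u$ in the preceding term. This involves finitely many identities between germs, which hold on some neighborhood $O_u$ of $u$. Write $\sd^az=\sum\pm z\circ\alpha$, with affine maps $\alpha:\Delta^m\to\Delta^m$. For large $a$, the image of each $\alpha$ lies in some $O_{u(\alpha)}$. Then $\sum\pm y_{u(\alpha)}\circ\alpha$ is a preimage of $\sd^az$. So \eqref{eq:MV} is exact.

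It follows that the commutative square formed by the complexes $F(\cL-)$ of $W$, $U$, $V$ and $M$ has an acyclic total complex. Choose $x\in W$. The same is true for $C(-)$, by the usual Mayer--Vietoris theorem, and for $C(P_x-)$, since all four path spaces are contractible. Hence it is true for $K_x(-)$. Now the five lemma proves the claim.

\emph{3.) Handles of index one.} Let $M$ be the interior of a handlebody with one 0-handle and finitely many 1-handles, and let $x$ lie in the 0-handle. Define $r:M\to M$ to be $x$ on the 0-handle, and $r(t,y):=\gamma_i(t)$ on the $i$-th handle $[0,1]\times D^{\dim M-1}$. Here $\gamma_i$ is a closed path at $x$ that runs once through that handle. The map $r$ is smooth and has rank at most one. It induces the identity on $\pi_1$, so it is homotopic to the identity, because $M$ is homotopy equivalent to a wedge of circles.

Let $E:=H_0(F(\cL M))$. This is the free abelian group on the free homotopy classes of loops, modulo fusion. Let $E_\bullet$ be the chain complex of the constant simplicial group $E$; its homology is concentrated in degree zero. The composite of $r$ with any homotopy is thin. So $r$ sends each simplex of $\cL M$ to a constant simplex, which depends only on the free homotopy class. Hence $r_*$ factors as $F(\cL M)\to E_\bullet\to F(\cL M)$. By step 1, $H_n(F(\cL M))=0$ for $n\geq1$. Also $H_n(K_x)=H_{n+1}(M)=0$ for $n\geq1$.

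In degree zero, $j_*:H_0(K_x)\to E$ is onto, since every loop is homotopic to one based at $x$. Taking the homology class of a loop defines a map $E\to H_1(M)$. Its composite with $j_*$ is the isomorphism of Lemma \ref{lem:K} (c), so $j_*$ is injective. Thus $M$ is good.

\emph{4.) Induction over handles.} Every compact connected manifold $Q$, with or without boundary, has a handle decomposition with a single 0-handle and with the handles attached in order of increasing index \cite[Chapter VII]{Kos}. We show that the interior $M$ of $Q$ is good, by induction on the largest index $a$ and then on the number of handles of that index. The case $a\leq1$ is step 3.

For $a\geq2$, let $V$ be the interior of the last handle, and let $U$ be the complement of its cocore in $M$. Then $V$ is contractible, and $U$ is homotopy equivalent to the preceding handlebody. The intersection $U\cap V$ is homotopy equivalent to $S^{a-1}$, which is connected and has handles of index at most $a-1$. All three are good by induction and step 1. So $M$ is good by step 2.

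\emph{5.) Exhaustion.} A general $M$ is an increasing union of interiors $M_i$ of compact connected submanifolds with boundary. A simplex of $\cL M$ has finitely many local lifts to $LM$ that cover its domain, and we can arrange that they lie in one $M_i$. By Lemma \ref{lem:inj} it is a simplex of $\cL M_i$. Likewise, every relation \eqref{eq:rel} lies in some $M_i$. Thus $F(\cL M)$ is the direct limit of the $F(\cL M_i)$. The same holds for $K_x$, and so $M$ is good. \qed

\subsection{Proof of Theorem \ref{th:B}}

We need to know that transgressed forms descend to the thin loop space. Here we use Federer's support theorem \cite[4.1.20]{Fed}, in the following special case: a compactly supported $m$-current in a Euclidean space, $m\geq1$, with finite mass and zero boundary vanishes if its support is $\cH^m$-null.

\begin{lemma}\label{lem:descend}
For $p\geq0$ and $\omega\in\Omega^{p+1}(M)$, the form $T\omega$ is the pullback of a unique form on $\cL M$.
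\end{lemma}

\begin{proof}
Plots of $\cL M$ lift locally to $LM$. So it suffices to show $T\omega(\tau)=T\omega(\tau')$ for plots $\tau,\tau':U\to LM$ such that $\tau_u$ and $\tau_u'$ are thin homotopic for each $u$. For $p=0$ this is Stokes' Theorem.

For $p\geq1$ we use induction. Fix $u\in U$ and $p$ tangent vectors at $u$, and let $Z(\omega)$ be the value of $T\omega(\tau)-T\omega(\tau')$ on them. Then $Z$ is a $(p+1)$-current of finite mass, supported in the images of the two loops $\tau_u$ and $\tau'_u$. By induction and $Td=-dT$, it vanishes on exact forms, so its boundary is zero. Its support is $\cH^{p+1}$-null, since $p+1\geq2$. Embedding $M$ into a Euclidean space, we conclude that $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B} (a)]
By Lemma \ref{lem:words}, the chain map $q_*\circ e$ is zero. Hence pullback along $q$ is a homomorphism
\[
q^*:\hH^{n+1}_{\fus}(\cL M,A)\to\hH^{n+1}_{\lf}(LM,A).
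\]
We show that $\reg_x\circ q^*$ is bijective. By Theorem \ref{th:A}, $q^*$ is then bijective, and $(q^*)^{-1}\circ\tr$ is the required isomorphism.

The connected group $A$ is divisible, so $\Hom(-,A)$ is exact. Therefore the quasi-isomorphism $j$ induces isomorphisms
\[
j^*:H^m(F(\cL M),A)\to H^m(K_x,A)
\]
for all $m$. By \eqref{eq:flatreg}, $\reg_x\circ q^*$ equals $D_x\circ j^*$ on flat classes. So it is a bijection between the flat classes on the two sides.

If $\reg_xq^*(g,\beta)=0$, then $q^*\beta=0$ and hence $\beta=0$. So the class is flat, and therefore zero. This proves injectivity.

For surjectivity, let $(h,\omega)$ represent a class in $\hH^{n+2}(M,A)$. By Lemma \ref{lem:descend}, $-T\omega=q^*\beta$ for a closed form $\beta$ on $\cL M$. The cochain $\exp\int\beta$ is a cocycle on $F(\cL M)$. By \eqref{eq:prism}, its pullback along $j$ is the coboundary of $h\circ\Pi|_{K_x}$. Since $j^*$ is injective, $\exp\int\beta=\delta g$ for some $g\in\Hom(F_n(\cL M),A)$. The class $\reg_xq^*(g,\beta)$ has curvature $\omega$. So it differs from $(h,\omega)$ by a flat class, and flat classes lie in the image.
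\end{proof}

\begin{remark}\label{re:disconnected}
A general abelian Lie group is the product of its identity component and a discrete group $A'$. For $A'$ there are no forms, and $\hH^k(M,A')=H^{k-1}(M,A')$. Since $j$ is a quasi-isomorphism, this is the cohomology in degree $k-2$ of any free resolution of $F(\cL M)$, with coefficients in $A'$. In this sense Theorem \ref{th:B} (a) holds for all $A$. For $k\geq3$ we do not know whether the resolution can be avoided. For $k=2$ it is not needed, by the proof of Corollary \ref{co:A}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:B} (b)]
Let $\Gamma\subseteq\R$ be a free abelian subgroup of countably infinite rank, and let $X:=\R/\Gamma$ with the quotient diffeology. Every plot of $X$ factors locally through $\R$. So every homotopy in $X$ is thin, and every plot of $\cL X$ is locally constant. Hence $\cL X$ carries no non-zero forms of positive degree, and $F(\cL X)$ is the chain complex of a constant simplicial group. It follows that $\hH^{k-1}_{\fus}(\cL X,\mathrm U(1))=0$ for $k\geq3$.

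Two local lifts to $\R$ of a plot of $X$ differ by a continuous function with values in the countable group $\Gamma$, that is, by a locally constant one. So every simplex of $X$ lifts to $\R$, uniquely up to translation by $\Gamma$. Thus $C(\R)$ is a free $\Z[\Gamma]$-resolution of $\Z$ with coinvariants $C(X)$, and $H_m(X)=H_m(\Gamma)=\bigwedge^m\Gamma$. Therefore $\hH^k(X,\mathrm U(1))$ contains the non-zero group $\Hom(\bigwedge^{k-1}\Gamma,\mathrm U(1))$.
\end{proof}

For $k=3$ the same argument applies to the irrational torus $\R/(\Z+\alpha\Z)$.

\section{Fusion Homotopies}\label{sec:homotopy}

In this section $A$ is connected. We write $\mathcal G(A)$ for either of the groups $\hH^{n+1}_{\lf}(LX,A)$ and $\hH^{n+1}_{\fus}(\cL M,A)$; in the second case we put $X:=M$.

\begin{definition}
Two classes in $\mathcal G(A)$ are \emph{homotopic} if they have representatives that are joined by a family $(g_t,\beta_t)$, $t\in[0,1]$, of cocycles representing elements of $\mathcal G(A)$, such that $g_t(\sigma)$ and $\int_{\sigma'}\beta_t$ are smooth in $t$ for all simplices $\sigma$ and $\sigma'$.
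\end{definition}

\begin{lemma}\label{lem:hom}
Two classes are homotopic if and only if their difference lies in the image of $\exp:\mathcal G(\fa)\to\mathcal G(A)$.
\end{lemma}

\begin{proof}
If the difference is the image of $(\tilde g,\tilde\beta)$, then $(g_0+\exp(t\tilde g),\beta_0+t\tilde\beta)$ is a homotopy.

Conversely, given a homotopy and an $n$-chain $z$, let $\tilde g_t(z)$ be the continuous lift to $\fa$ of $g_t(z)-g_0(z)$ with $\tilde g_0(z)=0$. By uniqueness of lifts, $\tilde g_t$ is a homomorphism on the fusion complex. The cochain $\delta\tilde g_t-\int(\beta_t-\beta_0)$ takes values in the discrete group $\Lambda$, is continuous in $t$, and vanishes at $t=0$. So it vanishes for all $t$, and $(\tilde g_1,\beta_1-\beta_0)$ is an $\fa$-valued fusion cocycle. In the case of $LX$, the same argument shows that $\tilde g_1\circ e$ vanishes on all cycles. As $\fa$ is divisible, $\tilde g_1\circ e$ is a coboundary.
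\end{proof}

For $n=0$ the linear homotopy in this proof is a smooth map on $[0,1]\times\cL X$. So our relation then agrees with the fusion homotopy of \cite[Section 2.2]{Wa1}.

\begin{proof}[Proof of Theorem \ref{th:D}]
The isomorphisms of Theorems \ref{th:A} and \ref{th:B} are natural in $A$. By Lemma \ref{lem:hom}, the group of homotopy classes is therefore the cokernel of $\exp:\hH^k(X,\fa)\to\hH^k(X,A)$.

The characteristic class of $(h,\omega)$ is $[\int\omega-\delta\tilde h]\in H^k(X,\Lambda)$, where $\tilde h$ is any $\fa$-valued lift of $h$. It vanishes if and only if the lift can be chosen with $\delta\tilde h=\int\omega$, that is, if and only if the class comes from $\hH^k(X,\fa)$. A $\Lambda$-valued cocycle arises in this way if and only if it is cohomologous over $\fa$ to $\int\omega$ for a closed form $\omega$. On a manifold this is always the case, by de Rham's Theorem.
\end{proof}

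\end{document}
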